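\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\dd}{\operatorname{dd}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Optimal Dimensions of the Ascending and Descending Sets in Complex Stratified Morse Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a point stratum of a complex analytic Whitney stratification, M.~Grinberg constructed gradient-like vector fields whose ascending and descending sets are cellular and meet each stratum $B$ in real dimension at most $\dim_\C B$. We determine the smallest possible dimension, both for fields with cellular sets and for arbitrary gradient-like fields. In each case it is a homotopy invariant of the complex link, and one field attains it on all strata at once. It falls below $\dim_\C B$ by at least a local dual defect. In the cellular case the ascending and descending links can be taken to be finite simplicial complexes. This also proves the two homotopy refinements conjectured by Grinberg.
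\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main Results}

Let $X$ be a complex manifold with a complex analytic Whitney stratification $\cS$. Let $p$ be a stratified Morse critical point of a smooth function $f:X\to\R$, with $f(p)=0$. We use the terminology of Grinberg \cite{G2}.

A \emph{$\nabla f$-like} vector field $V$ is a weakly controlled stratified vector field which vanishes at the critical points and satisfies $Vf>0$ elsewhere. Its \emph{descending set} $M^-_V(p)$ and \emph{ascending set} $M^+_V(p)$ consist of the points which flow to $p$ as time tends to $+\infty$ and $-\infty$, respectively. For small $\epsilon>0$, the \emph{links} $L^\pm_V(p)=M^\pm_V(p)\cap f^{-1}(\pm\epsilon)$ are compact, and the flow identifies them for different $\epsilon$ \cite[Proposition 1.4]{G2}. A closed set is \emph{cellular} if it is a finite ordered disjoint union of cells, with all initial unions closed. Here a cell is a locally closed submanifold of a stratum, diffeomorphic to an open ball. We write $\dim$ for covering dimension, with $\dim\emptyset=-\infty$.

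Suppose first that $\{p\}$ is a stratum. The main theorem of \cite{G2}, Theorem 1.6, provides a $V$ for which the sets $M^\pm_V(p)$ are cellular and satisfy the bound conjectured by Goresky and MacPherson \cite[Part II, \S 6.6]{GM}:
\begin{equation}\label{old}
\dim M^\pm_V(p)\cap B\le\dim_\C B\qquad(B\in\cS).
\end{equation}
Our purpose is to replace this bound by the exact minimum.

\begin{defn}
A model over a space $T$ is a space $P$ obtained from $T$ by attaching finitely many cells. Its dimension is the largest dimension of these cells ($-\infty$ if there are none). Let $Z$ be a model over $T$.

(i) $\gd(Z,T)$ is the least dimension of a model which is homotopy equivalent to $Z$ rel $T$.

(ii) $\dd(Z,T)$ is the least dimension of a model $P$ which dominates $Z$ rel $T$. This means that there are maps $Z\to P\to Z$, fixing $T$, whose composition is homotopic to the identity rel $T$.
\end{defn}

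Both numbers depend only on the homotopy type of the pair. Choose holomorphic coordinates centered at $p$, and let $\varphi$ be the complex linear form with real part $d_pf$. The \emph{complex link} is
$$\cL=\{x\mid\varphi(x)=\epsilon,\ |x|\le\delta\},\qquad0<\epsilon\ll\delta\ll1.$$
Its stratified homeomorphism type depends neither on $f$ nor on the choices \cite[Part II, \S 2.3]{GM}. For a stratum $B\ne\{p\}$, put $\partial B=\overline B\setminus B$ and $\cL_B=\cL\cap B$. Let $T_B\subset\cL_B$ be the set of points at distance at most $\eta$ from $\cL\cap\partial B$, where $\eta>0$ is small. Define
$$m(B)=1+\gd(\cL_B,T_B),\qquad m_0(B)=1+\dd(\cL_B,T_B).$$
For $B=\{p\}$, set $m(B)=m_0(B)=0$. Our main result is as follows.

\begin{thm}\label{main}
Let $\{p\}$ be a stratum. There is a $\nabla f$-like vector field $V$ on a neighborhood $\cU$ of $p$ with the following properties.

(i) The sets $M^\pm_V(p)$ are cellular subsets of $\cU$.

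(ii) Their cells are invariant under the flow.

(iii) These cells cut out cellular structures on the links $L^\pm_V(p)$, whose cells are the open simplices of finite triangulations.

(iv) $\dim M^\pm_V(p)\cap B=m(B)$ for every $B\in\cS$.

(v) $V$ is controlled on $\cU\setminus\{p\}$.

\noindent
Conversely, every $\nabla f$-like vector field $V$ with cellular links satisfies
$$\dim M^\pm_V(p)\cap B\ge m(B)\qquad(B\in\cS).$$
\end{thm}

The minimum can also be found without any hypothesis on the sets $M^\pm_V(p)$.

\begin{thm}\label{all}
Let $\{p\}$ be a stratum. Every $\nabla f$-like vector field $V$ near $p$ satisfies
$$\dim M^\pm_V(p)\cap B\ge m_0(B)\qquad(B\in\cS).$$
There is such a field, controlled away from $p$, for which equality holds for both signs and all $B$.
\end{thm}

To compare these results with (\ref{old}), suppose that $p\in\partial B$. Let $\Xi_B\subset T^*_pX$ consist of the covectors which annihilate a limit of tangent spaces to some stratum in $\overline B\setminus\{p\}$. This is a proper complex algebraic cone. Define the \emph{local dual defect} by
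$$\df(B)=\operatorname{codim}_\C\Xi_B-1\ge0.$$

\begin{thm}\label{defect}
We have
$$m_0(B)\le m(B)\le\dim_\C B-\df(B).$$
Moreover, $m_0(B)=m(B)$ unless $m_0(B)=3$ and $m(B)=4$.
\end{thm}

The saving over (\ref{old}) can be arbitrarily large. For the stratum of $2\times n$ matrices of rank one, $n\ge2$, the bound (\ref{old}) is $n+1$, while the minimum is $3$ (Section 3.2). The exceptional case in Theorem \ref{defect} reflects Wall's D(2) problem \cite{Wa}, which has a negative answer \cite{OA,BBMN}. We do not know whether this case occurs for a complex link.

Now let $p$ lie in an arbitrary stratum $A$. Let $\lambda$ be the Morse index of $f|_A$ at $p$, so that $\ind_f(p)=\lambda-\dim_\C A$. Compute $m(B)$ and $\df(B)$ in a complex analytic normal slice to $A$. The next statement sharpens \cite[Theorem 1.8]{G2}.

\begin{thm}\label{general}
There is a $\nabla f$-like vector field $V$ near $p$ which satisfies (i)--(iii) of Theorem \ref{main} and, for every $B\in\cS$,
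$$\dim M^-_V(p)\cap B=\lambda+m(B),$$
$$\dim M^+_V(p)\cap B=\dim_\R A-\lambda+m(B).$$
For $p\in\partial B$, this gives $\dim M^\mp_V(p)\cap B\le\dim_\C B\pm\ind_f(p)-\df(B)$. If $m(B)\notin\{3,4\}$, no $\nabla f$-like vector field makes either dimension smaller.
\end{thm}

\subsection{Homotopy Refinements}

Let $E^\pm_f(p)$ be the intersection of $f^{-1}(\pm\epsilon)$ with a closed Riemannian $\delta$-ball about $p$, where $0<\epsilon\ll\delta\ll1$. These are the attaching sets of the local Morse data. Filter every closed subset of $X$ by its intersections with the closed unions of strata.

\begin{thm}\label{homotopy}
For the field $V$ of Theorem \ref{general}, the links $L^\pm_V(p)$ are finite CW complexes filtered by subcomplexes. The inclusions $L^\pm_V(p)\to E^\pm_f(p)$ are filtered homotopy equivalences. Thus Conjectures 1.10 and 1.11 of \cite{G2} hold.
\end{thm}

\subsection{Some Background}

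The bound (\ref{old}) was first obtained in an approximate form in \cite{G1}. Besides \cite{G2}, it was proved by Cho and Marelli \cite{CM} for real parts of holomorphic functions, using L\^e's vanishing polyhedron (see \cite{LM}). These constructions aim at the middle dimension. The conjecture in \cite{GM} also asks that $M^\pm_V(p)$ be Whitney stratified. We make no claim about Whitney regularity.

We use the local control data of \cite{G2}, but not its inductive construction of $V$. Instead we prescribe the descending link, and insert infinitely many isotopies into a standard flow to expel all other trajectories.

Several ideas come from elsewhere. The lower bounds are a stratified, relative form of the shape theory of attractors (see G\"unther and Segal \cite{GS}). Our criterion for a spine is proved by Stallings' two-sided engulfing \cite{St}, in the spirit of McMillan's cellularity criterion \cite{Mc}. Lemma \ref{morse} is the method of Andreotti and Frankel \cite{AF}. For smooth projective varieties, the effect of a positive dual defect on the affine part was studied by Biran and Jerby \cite{BJ}.

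\subsection{Contents of this Paper}

Section 2 collects the tools. Section 3 studies the complex link, proves Theorem \ref{defect}, and sets up the standard flow. Section 4 contains the lower bounds. Section 5 constructs the vector fields and completes the proofs.

\section{Technical Preliminaries}

A map or homotopy between subsets of $X$ is called \emph{stratified} if it keeps each point in its stratum.

\subsection{Control Data}

Control data, controlled fields and homeomorphisms, and $f$-adapted control data are as in \cite[\S 2]{G2}. We need the following facts.

\smallskip
(C1) Weakly controlled fields have continuous stratified local flows \cite[Proposition 2.11]{G1}. If the control data are compatible with a stratified submersion to a manifold, then smooth fields on that manifold have controlled lifts \cite[\S 9]{Ma}.

\smallskip
(C2) A smooth field on a stratum $B$ extends to a continuous controlled field near $B$ \cite[Lemma 2.10]{G2}. If the field has compact support, the extension can be cut off in any neighborhood of that support. To do so, multiply by $\chi_1(\Pi_B)\chi_2(\rho_B)$, where $\chi_1,\chi_2$ are bump functions.

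\smallskip
(C3) There are control data which are $f$-adapted near $p$. Suppose that two functions on normal slices through $p$ vanish at $p$, have the same generic differential, and are given adapted control data. Then they correspond near $p$ under a controlled homeomorphism \cite[Corollary 2.15, Proposition 2.18]{G2}.

\smallskip
(C4) For $f$-adapted control data, a controlled homeomorphism identifies a neighborhood of $p\in A$ with a product of neighborhoods in a normal slice and in $A$. It takes $f$ to the sum of its two restrictions, and the induced data on the slice are adapted \cite[Corollary 2.17]{G2}.

\subsection{Regular Neighborhoods and Engulfing}

A compact subanalytic set has a subanalytic triangulation compatible with any finite family of subanalytic subsets, in which each open simplex is analytically embedded \cite{Hi}. Locally subanalytically homeomorphic polyhedra are PL homeomorphic \cite{SY}. Hence such a triangulation makes every analytic manifold with corners in the family a PL manifold with boundary.

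Let $D$ be a full subcomplex. Let $\vartheta$ be the simplicial map to $[0,1]$ with zero set $D$. We call the sets $\{\vartheta\le\eta\}$, $0<\eta<1$, and $\{\vartheta<\eta\}$, $0<\eta\le1$, \emph{regular neighborhoods} of $D$. Each point with $0<\vartheta<1$ lies on a unique segment from $\{\vartheta=0\}$ to $\{\vartheta=1\}$ in its simplex. We call these segments \emph{rays}.

Let $Q$ be a union of open simplices. Sliding along rays shows that the inclusions between the traces of regular neighborhoods on $Q$ are homotopy equivalences. Any two neighborhood bases with this property are interleaved, so inclusions between their traces are homotopy equivalences as well. This allows us to change the triangulation. By Hardt's triviality theorem, it also allows us to use small sublevel sets of any nonnegative continuous subanalytic function with zero set $D$. In particular, $T_B$ may be defined by a closed regular neighborhood.

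We use Stallings' engulfing theorem in the form of \cite[Theorem 4.2.1]{Ru}.

\begin{thm}\label{engulf}
Let $G$ be a PL $n$-manifold without boundary, and let $\Omega\subset G$ be open, with $(G,\Omega)$ $k$-connected. Let $P\subset G$ be a closed subpolyhedron of dimension at most $n-3$. Suppose $P$ is the union of a closed subpolyhedron lying in $\Omega$ and a compact one of dimension at most $k$. Then some compactly supported isotopy of $G$ ends in a homeomorphism $h$ with $P\subset h(\Omega)$.
\end{thm}

\begin{lemma}\label{smooth}
Let $G$ be a smooth manifold without boundary, with $\dim G\ge5$. If a compactly supported topological isotopy carries a closed set $C$ into an open set $\Omega$, then so does a compactly supported smooth isotopy.
\end{lemma}

\begin{pf}
By \cite[Corollary 1.3]{EK} (see also \cite[\S 5]{Mu}), the final homeomorphism is a finite product of homeomorphisms, each isotopic to the identity with compact support in a coordinate ball. By \cite[Lemma 2]{Mu}, each factor is a uniform limit of diffeomorphisms $h$ with compact support in that ball. Put $h_t(x)=t\,h(x/t)$. For small $t>0$, the map $hh_t^{-1}$ is uniformly close to $h$. Letting $t$ increase to $1$ gives a smooth isotopy from it to the identity, compactly supported in the ball. All supports lie in one compact set, so a sufficiently good approximation still carries $C$ into $\Omega$.
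\end{pf}

\subsection{The Two Dimensions of a Pair}

Let $(Z,T)$ be a CW pair with finitely many cells outside $T$, where both spaces have finite homotopy type. Write $Z^k$ for the union of $T$ and the $k$-skeleton. By cellular approximation, $\dd(Z,T)\le k$ if and only if the identity of $Z$ deforms rel $T$ into $Z^k$. The following is a relative form of results of Wall \cite{Wa}.

\begin{lemma}\label{wall}
(i) Let $k\ge3$. If $H^i(Z,T;\cF)=0$ for all $i>k$ and all local systems $\cF$, then $\gd(Z,T)\le k$.

(ii) We have $\dd(Z,T)=\gd(Z,T)$, unless $\dd(Z,T)=2$ and $\gd(Z,T)=3$.
\end{lemma}

\begin{pf}
We may assume that $Z$ is connected.

(i) Let $C_*$ be the relative cellular chain complex of the universal cover. Using the hypothesis to split off boundary maps from the top down, we find that $C_*$ is exact above degree $k$, and that $C_k/\partial C_{k+1}$ is finitely generated and stably free. By the Hurewicz theorem, this module is $\pi_k(Z,Z^{k-1})$. Make it free by wedging onto $Z^{k-1}$ finitely many $(k-1)$-spheres, mapped trivially to $Z$. Then attach $k$-cells along a basis. The resulting map to $Z$ is an isomorphism on $\pi_1$ and on the homology of universal covers.

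(ii) Clearly $\dd\le\gd$, and (i) gives $\gd\le\max(\dd,3)$. If $\dd\le0$, then either $Z$ deformation retracts to $T$, or $T=\emptyset$ and $Z$ is contractible. It remains to treat $\dd=1$.

Let $\sigma:Z\to Z^1$ be homotopic in $Z$ to the identity rel $T$. Let $\hat Z\to Z^1$ be the covering with group $\sigma_*\pi_1Z$. The induced map $r:\hat Z\to Z$ is an isomorphism on $\pi_1$. The lift of $\sigma$ identifies $T$ with a union of components of its preimage $\hat T$. The group $\pi_1\hat Z$ is the free product of a free group and the groups of the components of $\hat T$. Let $T'$ be a component of $\hat T\setminus T$. Applying $r$ shows that $\pi_1T'$ is conjugate into a different free factor, so it is trivial.

Replace each such $T'$ by a maximal tree, and retain only finitely many edges outside $T$. Since $\pi_1Z$ is finitely generated, we obtain in this way a connected model $P$ of dimension at most one, with $r|_P$ an isomorphism on $\pi_1$. For both $P$ and $Z$, the homology of the universal cover relative to the preimage of $T$ vanishes above degree one. In degrees zero and one it is determined by the set of components of that preimage. Hence $r|_P$ is a homotopy equivalence.
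\end{pf}

\section{Complex Links}

In this section $\{p\}$ is a stratum. We identify $p$ with the origin of $\C^d$.

\subsection{The Defect Bound}

\begin{lemma}\label{morse}
Let $\cL_0$ be a closed round ball in a complex affine subspace, lying near $p$. Assume that its interior and its boundary are transverse to the strata in $\overline B$. Put $Z_0=\cL_0\cap B$ and $e=\dim_\C Z_0$. Let $T_0$ be the trace on $Z_0$ of a closed regular neighborhood of $\cL_0\cap\partial B$. Then:

(i) $\gd(Z_0,T_0)\le e$;

(ii) the pair formed by the manifold $Z_0\times[-1,1]$ and its boundary is $e$-connected.
\end{lemma}

\begin{pf}
Let $h_1,\dots,h_k$ be holomorphic equations for $\partial B$, and put $\tau=\sum|h_i|^2$. Let $r$ be the distance to the center of $\cL_0$. For $C>0$, the function $w=\log\tau+Cr^2$ on $Z_0$ is proper, bounded above, and strictly plurisubharmonic.

By subanalyticity, the restriction of $\tau$ to the manifold boundary $\partial Z_0$ has finitely many critical values. Its critical set is therefore compact. So, for large $C$, there is no point of $\partial Z_0$ at which $dw$ is a nonpositive multiple of $dr$. Likewise, $\exp w$ has finitely many critical values. Thus the critical set of $w$ is a compact subset of the interior. Perturb $w$ near this set to a strictly plurisubharmonic Morse function. Its indices are at most $e$.

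There is a gradient-like field $\xi$ for $w$, standard near the critical points, which points strictly outward along $\partial Z_0$. Its backward flow preserves $Z_0$. By Morse theory, $Z_0$ is obtained up to homotopy from a very low sublevel set of $w$ by attaching finitely many cells of dimension at most $e$. By Section 2.2, this proves (i).

Consider the field $\xi+t\,\partial_t$ on $Z_0\times[-1,1]$. The points which never reach the boundary form a finite union of submanifolds of codimension at least $e+1$. The flow retracts their complement to the boundary. General position now gives (ii).
\end{pf}

\begin{pf}[Proof of Theorem \ref{defect}]
By Lemma \ref{wall}, only the upper bound for $m(B)$ needs proof. If $\df(B)=0$, apply Lemma \ref{morse} to $\cL$. Otherwise put $c=\df(B)+1$. Since $\varphi\notin\Xi_B$, a general $c$-dimensional space of linear forms containing $\varphi$ meets $\Xi_B$ only in $0$. Choose a basis $l=(\varphi,l')$ of it, and put $r(x)=|x|$.

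Consider a sequence $x_i\to p$ in a stratum of $\overline B\setminus\{p\}$. Suppose that the tangent spaces converge to $\Theta$, and that $x_i/|x_i|\to v$. Then $v\in\Theta$ by Whitney's condition (b), and $dr\to\langle v,\cdot\rangle$. The map $l:\Theta\to\C^c$ is onto, by the choice of $l$. We note two consequences.
\begin{itemize}
\item If $l(v)=0$, then $(l,\langle v,\cdot\rangle)$ is onto on $\Theta$.
\item Suppose that $\varphi(v)=0$ and $l'(x_i)/|l'(x_i)|\to y$. Then $l'(v)$ is a nonnegative multiple of $y$. Choose $v'\in\Theta$ with $l(v')=(0,y)$. For small $t>0$, the vector $v+tv'$ is killed by $\varphi$, and the limits of $dr$ and $d|l'|$ are positive on it.
\end{itemize}
These properties persist at $x_i$ for large $i$. Hence there is a $\kappa>0$ such that, for $0<\epsilon\ll\delta\ll1$, the following hold on the strata of $\overline B$ in $\{0<r\le\delta\}$. The map $l$ is a submersion. The map $(l,r)$ is a submersion where $|l|\le\kappa r$. At every point of $\cL$ with $l'\ne0$, some vector tangent to the stratum of $\cL$ decreases $|l'|$; if the point lies in $\partial\cL$, the vector can be chosen to decrease $r$ as well.

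Put $\cL'=\cL\cap\{|l'|\le\kappa\delta/2\}$. Patch these vectors together using (C2). The resulting flow gives a stratified deformation retraction of $\cL\cap\overline B$ onto $\cL'\cap\overline B$. By Thom's isotopy lemma, the latter is the product of a ball and $\cL_0\cap\overline B$, where $\cL_0=\cL\cap\{l'=0\}$.

A stratified homotopy equivalence of compact subanalytic sets induces a homotopy equivalence of the associated pairs $(Z,T)$. This follows from compactness and Section 2.2. Lemma \ref{morse} for $\cL_0$ therefore gives $m(B)\le1+\dim_\C B-c$.
\end{pf}

\subsection{A Model Example}

Let $X=\C^k\otimes\C^n$, with $2\le k\le n$. Stratify it by the origin, the set $B$ of tensors of rank one, and the rest. Then $\dim_\C B=k+n-1$. A bilinear form $\varphi$ annihilates the tangent space to $B$ at $v\otimes w$ exactly when $\varphi(v,\cdot)=0$ and $\varphi(\cdot,w)=0$. So $\Xi_B$ consists of the forms of rank less than $k$, and $\df(B)=n-k$.

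The set $T_B$ is empty, and the map $v\otimes w\mapsto[v]$ makes $\cL_B$ a disc bundle over $\C\mathbb P^{k-1}$. Hence
$$m_0(B)=m(B)=2k-1=\dim_\C B-\df(B).$$
Thus the bound of Theorem \ref{defect} is attained for every value of the defect.

\subsection{Control Data and a Standard Flow}

All assertions of Theorems \ref{main} and \ref{all} are invariant under controlled homeomorphisms. By (C3), we may assume that $\varphi=f+if^\perp$ is complex linear.

We use the $f$-adapted control data of \cite[Lemmas 4.4--4.6]{G2}. After multiplying $f$ by a positive constant, they can be described as follows. There is a positive multiple $u$ of the norm of the orthogonal projection to $\ker\varphi$ with the properties below. Put
$$s=4\max(|f^\perp|,u),\qquad\cU=\{|f|<2,\ s<6\}.$$
The map $\varphi$ is a stratified submersion on $\cU\setminus\{p\}$, and $(\varphi,u)$ is one where $|\varphi|<5u$. The control data are compatible with these maps on these sets. The quasi-distance to $p$ is
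$$\rho=\operatorname{smax}(\operatorname{smax}(u,|f^\perp|),|f|).$$
Here $\operatorname{smax}$ is a homogeneous smoothing of $\max$. It lies between $\max$ and $1.05\max$, and equals $\max$ when one argument is at least $1.1$ times the other. Consequently $\rho=|f|$ near $\{s\le3|f|\}\setminus\{p\}$, and $\rho$ is independent of $u$ where $|\varphi|>4u$.

Use (C1), and patch with a function of $|\varphi|/u$. This gives controlled fields $E$ and $F$ on $\cU\setminus\{p\}$ with
$$E\varphi=\varphi,\quad F\varphi=1;\qquad Eu=u,\quad Fu=0\quad\mbox{where }|\varphi|\le4.5u.$$
If $s=4u\ge|f|$, then $|\varphi|\le\sqrt{17}\,u<4.5u$. So, on $\{s\ge|f|\}$, the flow of $E$ preserves $s/|f|$ and the flow of $F$ preserves $s$. Define
$$N=\{f=-1,\ s\le3\},\qquad Y=\{f=-1,\ s<3\}.$$
The flow of $E$ identifies the cone $\{f<0,\ s\le3|f|\}$ with $N\times(-2,0)$, the second coordinate being $f$. The flow of $E+F$ makes $N\cap\{s\ge1\}$ a stratified collar, with coordinate $s$.

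By Thom's isotopy lemma, $N\cap\{f^\perp=0\}$ is stratified homeomorphic to the complex link. From now on we denote it by $\cL$. The same lemma gives
\begin{equation}\label{product}
N\cong\cL\times[-1,1],
\end{equation}
smoothly on strata, with $\cL$ corresponding to $\cL\times\{0\}$. For a stratum $B\ne\{p\}$ we write
$$Z=N\cap B,\qquad D=N\cap\partial B.$$
Thus $Z$ is a manifold of dimension $2\dim_\C B-1$ with interior $Y\cap B$. Let $T$ be the trace on $Z$ of a closed regular neighborhood of $D$. By (\ref{product}), we have $(Z,T)\simeq(\cL_B,T_B)$.

Given $1<c_1<c_2<3$, choose a smooth function $\chi$ equal to $1$ on $[0,c_1]$ and to $0$ on $[c_2,\infty)$. Put $\beta=\chi(4|f^\perp/f|)\,\chi(4u/|f|)$, extended by zero where $f=0$. Define
$$W^0=\beta E/f+(1-\beta)F.$$
The function $\beta$ depends on $u$ only where $|\varphi|<5u$. So $W^0$ is controlled on $\cU\setminus\{p\}$. It satisfies $W^0f=1$. It equals $E/f$ where $s\le c_1|f|$, and $F$ where $s\ge c_2|f|$.

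\section{Lower Bounds}

From now on we discuss descending sets only. For ascending sets, replace $f$ by $-f$.

\subsection{Descending Links and Half-Links}

In this subsection $p$ may lie in any stratum.

\begin{defn}
A compact set $N\subset\{f<0\}$ is a half-link if the following holds. There is a decreasing basis of neighborhoods of $p$, with traces $H_1\supset H_2\supset\cdots$ on $\{f<0\}$, such that $N\subset H_1$, and the inclusions $N\subset H_1$ and $H_{i+1}\subset H_i$ are stratified homotopy equivalences. We write $g:H_1\to N$ for a stratified homotopy inverse to the inclusion.
\end{defn}

The set $N$ of Section 3.3 is a half-link. Indeed, take $H_i=\{-1/i\le f<0,\ s\le3/i\}$. The backward flow of $W^0$ retracts each $H_i$ to its bottom, and the flow of $E$ carries one bottom to another.

The set $E^-_f(p)$ is also a half-link. Small spheres about $p$ are transverse to the strata of $f^{-1}(0)$ \cite[Part I, \S 3.5]{GM}. By the isotopy lemma, for $\epsilon\ll\delta$ the part of the $\delta$-ball with $-\epsilon\le f<0$ is a product over $[-\epsilon,0)$. Moreover, the fibers of two such sets over a value close to $0$ differ by a collar.

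\begin{lemma}\label{shape}
Let $N$ be a half-link and let $V$ be any $\nabla f$-like vector field. Let $K$ be its descending link at a level $-\epsilon$ close to $0$. Every sufficiently small compact neighborhood $O$ of $K$ in $f^{-1}(-\epsilon)$ lies in $H_1$. For each such $O$, there are a stratified map $j:N\to O$, a smaller compact neighborhood $O'$ of $K$, and stratified homotopies
$$gj\simeq\mathrm{id}_N,\qquad jg|_{O'}\simeq(O'\hookrightarrow O).$$
\end{lemma}

\begin{pf}
Choose a compact neighborhood $U_0$ of $p$ in the domain of $V$, containing no other critical point, with $U_0\cap\{f<0\}\subset H_1$. A half-trajectory which stays in $U_0$ tends to $p$, since $f$ is constant on its limit set.

Let $U\subset U_0$ be a compact neighborhood of $p$. We claim that there are an open neighborhood $U'$ of $p$ and an $\eta>0$ such that
\begin{equation}\label{trap}
\mbox{trajectories through $U'$ stay in $U$ as long as $|f|\le\eta$.}
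\end{equation}
Otherwise there are trajectory segments in $U$ joining points $x_i\to p$ to frontier points $y_i\to y$ of $U$, with $f(y_i)\to0$. Their durations tend to infinity, because $p$ is fixed. So $f$ vanishes on a trajectory segment through $y\ne p$, which is impossible.

Each point of a descending link flows into $U'$. By compactness and (\ref{trap}), a whole neighborhood of the link is carried into $U$ at every negative level close enough to $0$. In particular, the links shrink to $p$.

Let $U_0',\eta_0$ correspond to $U_0$ in (\ref{trap}). Take $\epsilon<\eta_0$ with $K\subset U_0'$, and let $O\subset U'_0$. The forward trajectories from $O$ sweep out a set
$$O^\sharp\cong O\times[-\epsilon,0)\quad\mbox{in }H_1.$$

We have $H_i\subset O^\sharp$ for large $i$. To see this, let $x_k\to p$ with $f(x_k)<0$. The backward trajectory of $x_k$ reaches the level $-\epsilon$ at a point $y_k\in U_0$, after a time tending to infinity. The forward trajectory of any limit point of the $y_k$ stays in $U_0$, so that point lies in $K$. Hence $y_k\in O$ for large $k$.

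Fix such an $i$. Let $j$ be the composition of the equivalence $N\to H_i$, the inclusion into $O^\sharp$, and the projection to $O$. The projection is a deformation retraction, so $gj\simeq\mathrm{id}$. On $H_i$, the map $jg$ is homotopic to the projection. Finally, the flow deforms some neighborhood $O'$ of $K$ into $H_i$, without changing the projection. This gives the second homotopy.
\end{pf}

\subsection{Models from Descending Links}

\begin{prop}\label{lower}
Let $\{p\}$ be a stratum, let $B\ne\{p\}$, and let $K$ be a descending link of a $\nabla f$-like vector field. Then $\dim K\cap B\ge m_0(B)-1$. If $K$ is cellular, then $\dim K\cap B\ge m(B)-1$.
\end{prop}

\begin{pf}
We use $N,Z,T$ from Section 3.3, and take $K$ as in Lemma \ref{shape}. All spaces below are locally compact, separable and metrizable.

A \emph{target} is an absolute neighborhood retract (ANR) $S$ with a map $\alpha:T\to S$. Every model over $T$ is a target. Let $C$ be a space with a proper map $h:C\to Z$. A map $C\times\Delta^q\to S$ is \emph{admissible} if it equals $(x,t)\mapsto\alpha(h(x))$ for all $x$ outside a compact set. These maps form a simplicial set $\cM(C)$, whose set of components we denote by $[C]$. We need two properties.

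\smallskip
(a) Let $C'\subset C$ be closed. An admissible map on $C'\times\Delta^q\cup C\times\partial\Delta^q$ extends admissibly over $(C\setminus R)\times\Delta^q$, for some compact $R\subset C\setminus C'$. Indeed, first extend it by $\alpha h$ outside a large relatively compact open set. Then extend to a neighborhood, using that $S$ is an ANR.

\smallskip
(b) For any proper map $C\times[0,1]\to Z$, restriction to either end is a bijection on the sets $[\,\cdot\,]$. This is Borsuk's homotopy extension theorem, applied relative to the complement of a large relatively compact open set in $C$. Hence the pullbacks by two properly homotopic maps differ by a bijection.

\smallskip
For a model $P$, let $\cM_T(P)$ be the simplicial set of maps $P\to S$ extending $\alpha$. Since $T$ is a half-open collar, we have $[Z]=\pi_0\cM_T(Z)$.

\smallskip
\emph{Step 1. The map $g^*:[Z]\to[K\cap B]$ is bijective for every target.}
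Stratified maps between compact sets restrict to proper maps over $B$. By (a), $[K\cap B]$ is the direct limit of the sets $[O\cap B]$. By (b) and Lemma \ref{shape}, $j^*g^*$ is bijective. So $g^*$ is injective into every $[O\cap B]$, and hence into the limit. Given $x\in[O\cap B]$, choose $y\in[Z]$ with $j^*g^*y=j^*x$. Pull back by $g|_{O'}$ and apply (b). It follows that $g^*y$ and $x$ agree in $[O'\cap B]$. This proves surjectivity.

\smallskip
\emph{Step 2. The first inequality.}
Let $k=\dim K\cap B$. A map from a $k$-dimensional space can be pushed off any open cell of larger dimension, keeping it fixed over the boundary of the cell \cite[Chapter VI]{HW}. So $g:K\cap B\to Z$ is admissibly homotopic to a map into $Z^k$, where $Z^{-\infty}=T$. Surjectivity in Step 1, for the target $Z^k$, gives a map $\sigma:Z\to Z^k$ fixing $T$, with $\sigma g\simeq g$ admissibly in $Z$. Injectivity, for the target $Z$, gives $\sigma\simeq\mathrm{id}$ rel $T$. Thus $\dd(Z,T)\le k$.

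\smallskip
\emph{Step 3. The second inequality.}
Let $e_1,\dots,e_n$ be the cells of $K$ in $B$, in their given order. Put $C_i=e_1\cup\dots\cup e_i$. We construct models $P_i$, with cells of dimensions $\dim e_1,\dots,\dim e_i$, and admissible maps $v_i:C_i\to P_i$. They will have the property that
$$v_i^*:\cM_T(P_i)\to\cM(C_i)$$
is a weak equivalence for every target. Start with $P_0=T$.

By (a), $v_{i-1}$ extends admissibly to $C'=C_i\setminus\Int\DD$, where $\DD$ is a large closed round ball in $e_i$. Attach $\DD$ to $P_{i-1}$ by this extension. This defines $P_i$ and $v_i$.

The restriction $\cM(C')\to\cM(C_{i-1})$ is a trivial Kan fibration. Indeed, by (a), a lifting problem over $\Delta^q$ can be solved outside the interior of a larger concentric ball $\DD'$. With $\Sigma=\DD'\setminus\Int\DD$, the remaining set $\Sigma\times\Delta^q$ retracts to $\partial\DD'\times\Delta^q\cup\Sigma\times\partial\Delta^q$. It follows that $\cM_T(P_{i-1})\to\cM(C')$ is a weak equivalence. The map $v_i^*$ is its base change along the Kan fibration $\operatorname{Map}(\DD,S)\to\operatorname{Map}(\partial\DD,S)$. So $v_i^*$ is a weak equivalence too.

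By Step 1, $P_n$ and $Z$ now represent the same functor $S\mapsto[K\cap B]$ on the homotopy category of targets under $T$. They are therefore homotopy equivalent rel $T$. Thus $\gd(Z,T)\le\dim K\cap B$.
\end{pf}

The set $M^-_V(p)\cap B$ contains the product of $K\cap B$ with an interval. Taking this product raises the dimension by exactly one \cite{Mo}. So Proposition \ref{lower} proves the lower bounds in Theorems \ref{main} and \ref{all}.

\section{Proofs of the Main Results}

We use the notation of Section 3.3 until Section 5.4.

\subsection{Construction of the Vector Field $V$}

Put $t_i=-(c_2/3)^i$ for $i\ge0$. Our fields have the form
$$V=\rho W,\qquad W=W^0+\sum_{i\ge1}\xi_i,\qquad V_p=0.$$
Here $\xi_i$ is controlled, satisfies $\xi_if=0$, and has compact support in the slab $Y\times(t_{i-1},t_i)$. Similar terms are added independently where $f>0$.

Any such $V$ is controlled on $\cU\setminus\{p\}$, and $Vf=\rho>0$ there. On $\{s\le3|f|\}$ we have $|W\rho|=1$. Elsewhere $W=F$, and $F\rho$ is bounded. Thus $|V\rho|\le C\rho$ for a constant $C$. So $V$ is weakly controlled on $\cU$, and it is $\nabla f$-like.

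The cone $N\times(-2,0)$ is invariant under the backward flow. Let $\tau_i:N\to N$ be the backward holonomy from level $t_i$ to level $t_{i-1}$. It is a stratified embedding. The intermediate levels give a stratified homotopy from $\tau_i$ to the identity. If $\xi_i=0$, then $\tau_i(N)\subset\{s\le c_2\}$, because $s$ is constant along trajectories in $\{s\ge c_2|f|\}$.

A forward trajectory which stays in the cone tends to $p$. A trajectory in $\{f<0\}$ outside the cone keeps a constant positive value of $s$, and does not tend to $p$. Hence the descending link at level $-1$ is
\begin{equation}\label{nested}
L^-_V(p)=\bigcap_i\Phi_i(N),\qquad\Phi_i=\tau_1\circ\dots\circ\tau_i.
\end{equation}
The flow identifies $M^-_V(p)\setminus\{p\}$ with $L^-_V(p)\times(-2,0)$.

By a \emph{move} in a manifold we mean the end of a compactly supported smooth isotopy. Moves are extended by the identity where necessary.

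\begin{lemma}\label{insert}
Let $K\subset N\cap\{s<c_1\}$ be compact, and let $\psi$ be a move in $(Y\cap B)\setminus K$. Then $\xi_i$ can be chosen to vanish on $K\times(-2,0)$ and to satisfy
$$\tau_i(Z)\subset\psi(Z\cap\{s\le c_2\}).$$
For this choice, $\tau_i$ fixes $K$ pointwise.
\end{lemma}

\begin{pf}
Consider a thin slab in $B$ just above the level $t_{i-1}$. Near the support of the isotopy, the flow of $W^0$ makes it a product. Insert the isotopy into this product, as in \cite[Lemma 4.7]{M2}. This gives a smooth field on $B$, tangent to the levels of $f$ and compactly supported in $(Y\setminus K)\times(t_{i-1},t_i)$. Adding it to $W^0$ composes the backward holonomy on $B$ with $\psi$.

Extend the field by (C2). The extension kills $f$, since $f\circ\Pi_B=f$ near $B$. Finally, $W=E/f$ on $K\times(-2,0)$.
\end{pf}

\begin{defn}
A compact set $K\subset Y$ is a spine along $B$ if the following holds. For every $c<3$, and every neighborhood $O$ of $D\cup(K\cap B)$ in $N\cap\overline B$, some move in $(Y\cap B)\setminus K$ carries $Z\cap\{s\le c\}$ into $O$.
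\end{defn}

This condition depends only on $K\cap B$.

\begin{lemma}\label{squeeze}
Let $J$ be a closed union of strata. Let $K\subset N\cap\{s<c_1\}$ be a spine along every stratum of $J$, and let $R$ be an open neighborhood of $K$ in $N$. Starting with any slab, we can choose the $\xi_i$ in finitely many consecutive slabs, vanishing on $K\times(-2,0)$, so that the composite holonomy maps $N\cap J$ into $R$.
\end{lemma}

\begin{pf}
Order the strata $B_1,B_2,\dots$ of $J$ which meet $N$ by increasing dimension. We use one slab for each. Suppose the holonomy $\Phi$ across the slabs used so far maps $N\cap(B_1\cup\dots\cup B_{k-1})$ into $R$. Then $\Phi^{-1}(R)$ is a neighborhood of $K\cup(N\cap\partial B_k)$. By Lemma \ref{insert}, we can make the next holonomy $\tau$ map $N\cap B_k$ into $\Phi^{-1}(R)$. Since $\tau$ is stratified, $\Phi\tau$ maps $N\cap(B_1\cup\dots\cup B_k)$ into $R$.
\end{pf}

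\subsection{Spines of Least Dimension}

In high dimensions, spines are recognized by a homotopy condition.

\begin{lemma}\label{criterion}
Let $b=\dim_\C B\ge3$. Let $K\subset Y$ be compact and subanalytic, with $\dim K\cap B\le b-1$. Suppose that $O\cap B\to Z$ is a homotopy equivalence for regular neighborhoods $O$ of $D\cup(K\cap B)$ in $N\cap\overline B$. Then $K$ is a spine along $B$.
\end{lemma}

\begin{pf}
Put $n=2b-1$ and $Z'=Z\setminus K$. Let $O=\{\vartheta<\eta\}$ be a small regular neighborhood. Its complement $R$ in $N\cap\overline B$ is a compact PL $n$-manifold. The boundary of $R$ is the union of $\partial_0R=\{\vartheta=\eta\}$ and $\partial_1R=R\cap\partial Z$. Sliding along rays gives
$$(Z',O\cap Z')\simeq(R,\partial_0R),\qquad(Z',\partial Z)\simeq(R,\partial_1R).$$
The set $K\cap B$ has codimension at least three, so its removal does not change $\pi_0$ or $\pi_1$. Both inclusions $\partial_iR\to R$ are therefore bijective on $\pi_0$ and $\pi_1$: the first by hypothesis, and the second by Lemma \ref{morse}(ii) and (\ref{product}). By excision in universal covers, the first is a homotopy equivalence. By Poincar\'e--Lefschetz duality with group ring coefficients, so is the second.

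Let $G=(Y\cap B)\setminus K$. It suffices to consider $c\in(1,3)$ with $K\subset\{s<c\}$. Choose $c<c'<c''<3$, and put
$$\Omega_1=O\cap G,\qquad G'=G\cap\{s<c'\},\qquad\Omega_2=G\cap\{c<s<c'\}.$$
Since $s$ is a collar coordinate, the inclusions $\Omega_1\subset G$ and $\Omega_2\subset G'$ are homotopy equivalences.

Triangulate $G$ so finely that each simplex meeting $\{s\le c'\}$ lies in $\{s<c''\}$. Let $P$ be the subcomplex generated by these simplices. Then $P\setminus\Omega_1$ is compact. By Theorem \ref{engulf}, there is an $h_1$ such that $h_1(\Omega_1)$ contains the $(n-3)$-skeleton of $P$. The simplices of $P$ not contained in $h_1(\Omega_1)$ generate a finite complex $P_1$. Let $\Gamma$ be the $2$-complex dual to the $(n-3)$-skeleton of $G$. By Theorem \ref{engulf} in $G'$, there is an $h_2$, supported in $G'$, with $h_2(\Omega_2)\supset\Gamma\cap P_1\cap G'$.

The closed set $C=h_2(G\cap\{s\le c\})$ lies in $P$ and misses $\Gamma\cap P_1$. Push along the join segments from $\Gamma$ toward the $(n-3)$-skeleton. This gives a compactly supported isotopy, preserving every simplex, whose end $h_3$ carries the compact set $C\cap P_1$ into $h_1(\Omega_1)$. The rest of $C$ lies in simplices contained in $h_1(\Omega_1)$, and stays in them. Thus $h_1^{-1}h_3h_2$ carries $G\cap\{s\le c\}$ into $\Omega_1$. Apply Lemma \ref{smooth}.
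\end{pf}

\begin{prop}\label{spine}
There is a compact subanalytic set $K\subset Y$ which is a spine along every stratum $B\ne\{p\}$ and satisfies $\dim K\cap B\le m(B)-1$.
\end{prop}

\begin{pf}
We construct $K_B=K\cap B$ by induction on $b=\dim_\C B$. At each step, $\overline{K_B}\setminus K_B$ will lie in the part already constructed.

\smallskip
\emph{The case $b=1$.} Take $K_B=\cL\cap B$, a finite set. By (\ref{product}), it consists of one interior point from each of the intervals which make up $Z$. It is clearly a spine along $B$.

\smallskip
\emph{The case $b=2$.} The normalization of $\cL\cap\overline B$ is a compact surface, each of whose components has nonempty boundary. Mark the points lying over $\partial B$. In the interior of each component choose a subanalytic graph which contains the marked points, and whose complement is a half-open collar of the boundary. If the component is a disc with at most one marked point, take a single point. Let $K_B$ be the union of these graphs, minus the marked points.

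If $\gd(\cL_B,T_B)\le0$, then every component is a disc with at most one marked point. If $\gd(\cL_B,T_B)=-\infty$, each has exactly one. Hence $\dim K_B\le m(B)-1$.

To check the spine condition, use (\ref{product}). The given $O$ contains $\Omega\times[-\eta,\eta]\cup\Omega_0\times[-1,1]$, where $\Omega$ is a neighborhood of the graphs and $\Omega_0$ is a neighborhood of the marked points. First push $Z\cap\{s\le c\}$ along the complementary annuli into $\Omega\times(-1,1)$. Then push in the interval direction toward $0$, cutting off inside $\Omega_0$. Both pushes can be made by moves in $(Y\cap B)\setminus K_B$.

\smallskip
\emph{The case $b\ge3$.} Put $k=m(B)-1$. By Theorem \ref{defect}, we have $k\le b-1$. Apply cellular and simplicial approximation to a $k$-dimensional model equivalent to $Z$. This gives a compact polyhedral pair $(Q,Q_0)$, with $\dim Q\le k$ and $\dim Q_0\le k-1$, and a map $q:(Q,Q_0)\to(Z,T)$ such that
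\begin{equation}\label{pushout}
T\cup_{q|Q_0}Q\longrightarrow Z\quad\mbox{is a homotopy equivalence.}
\end{equation}
This property is preserved by homotopies of $q$ as a map of pairs.

Let $K_0\subset D$ be the part of $K$ already constructed in $\partial B$. Let $R\subset Y$ be a closed regular neighborhood of $K_0$ in $N\cap\overline B$, with $R\cap B\subset T$. Apply Lemma \ref{squeeze} to $J=\partial B$, with $c_1$ close enough to $3$. It provides a stratified homotopy $\Psi_t:N\to N$ with $\Psi_0=\mathrm{id}$ and $\Psi_1(D)\subset\Int R$. By compactness, points of $Z$ close enough to $D$ stay in $T$ under this homotopy, and end in $R$. So we can deform $q|_{Q_0}$ within $T$, first toward $D$ and then into $R\cap B$. Extend this deformation over $Q$.

Now push outward along the rays of $R$, and away from $\partial Z$. The map $q$ then sends $Q$ into the PL manifold $(Y\cap B)\setminus\Int R$, and $Q_0$ into its boundary. Since $2k<2b-1$, general position makes $q$ a PL embedding which meets this boundary exactly in $q(Q_0)$. Let $\Sigma\cong Q_0\times(0,1]$ be the union of the ray segments from $q(Q_0)$ to $K_0$, without their endpoints in $K_0$. Define
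$$K_B=q(Q)\cup\Sigma.$$
This is a subanalytic subset of $Y\cap B$ of dimension at most $k$. Its closure lies in $K_B\cup K_0$.

It remains to check the hypothesis of Lemma \ref{criterion}. Choose a fine triangulation of $N\cap\overline B$ in which $D$ and $D\cup K_B$ are full subcomplexes. Let $O$ be the open star of $D\cup K_B$. Then $O\cap B=T'\cup O_1$, where $T'$ is the trace on $B$ of the open star of $D$, and $O_1$ is the union of the open stars of the vertices in $K_B$. We may assume that $T'\subset T$ and $T'\cap K_B\subset\Sigma$. By Section 2.2, these two inclusions are homotopy equivalences.

The rays retract $O_1$ to $K_B$, and $O_1\cap T'$ to $K_B\cap T'$. So $O\cap B$ is equivalent, over $Z$, to the homotopy pushout of $T\leftarrow\Sigma\to K_B$. By (\ref{pushout}), it is equivalent to $Z$.
\end{pf}

\subsection{Identification of the Sets $M^\pm_V(p)$}

\begin{pf}[Proof of Theorem \ref{main}]
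Take $K$ from Proposition \ref{spine}, and choose $c_1$ with $K\subset\{s<c_1\}$. Apply Lemma \ref{squeeze} repeatedly, with $J=X$. In the $k$-th round, let $R$ be the preimage of the $1/k$-neighborhood of $K$ under the holonomy constructed so far. All the $\Phi_i$ fix $K$, so (\ref{nested}) gives $L^-_V(p)=K$. Since $W=E/f$ on $K\times(-2,0)$, we have
$$M^-_V(p)=\{p\}\cup\bigl(K\times(-2,0)\bigr).$$
Triangulate $K$ subanalytically, compatibly with the strata. As cells take $\{p\}$ and the products of the open simplices with $(-2,0)$, ordered by dimension. This gives (i)--(iii). Property (v) was checked in Section 5.1. Property (iv) and the converse follow from Propositions \ref{spine} and \ref{lower}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{all}]
Only existence remains. We claim that each $B\ne\{p\}$ has a compact subanalytic set $Q_B$, with $D\subset Q_B\subset N\cap\overline B$, such that:
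\begin{itemize}
\item $\dim(Q_B\setminus D)\le m_0(B)-1$;
\item for every neighborhood $O$ of $Q_B$, some move in $Y\cap B$ carries $Z\cap\{s\le c_2\}$ into $O$.
\end{itemize}
If $m_0(B)=m(B)$, take $Q_B=D\cup K_B$.

Otherwise $\dd(Z,T)=2$, $\dim K_B\le3$, and $G=Y\cap B$ has dimension $n\ge7$, by Theorem \ref{defect}. Let $Q_B$ be the union of $D$ and the $2$-skeleton of a triangulation of $N\cap\overline B$ compatible with $K_B$. Let $O$ be an open regular neighborhood of $Q_B$, and put $\Omega=O\cap G$. The complex dual to $Q_B$ has codimension at least three. So $(G,\Omega)$ is $2$-connected.

Take $T\subset O$. Since $\dd(Z,T)=2$, the identity of $Z$ deforms rel $T$ into $O\cap B$. Hence we can write $K_B=K'\cup K''$, with $K'$ a compact polyhedron and $K''\subset\Omega$ a closed one, $\dim K'\cap K''\le2$, so that the following holds. The inclusion of $K'$ extends to a homotopy $H:K'\times[0,1]\to G$ which maps $K'\times\{1\}$ and $(K'\cap K'')\times[0,1]$ into $\Omega$.

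Regard $H$ as a map on $K_B\cup(K'\times[0,1])$, and put it in general position rel $K_B$. Its singular set has dimension at most $8-n\le1$. Let $\Theta\subset K'$ be the projection of the part of the singular set in the cylinder. The domain of $H$ collapses to
$$P=K''\cup\bigl((\Theta\cup(K'\cap K''))\times[0,1]\bigr)\cup(K'\times\{1\}).$$
As $P$ contains the singular set, the image of $H$ collapses to $H(P)$. The polyhedron $H(P)$ has dimension at most three. It lies in $\Omega$, apart from a compact subpolyhedron of dimension at most two. Engulf it by Theorem \ref{engulf}, and then expand along the finitely many elementary collapses. We obtain an $h$ with $h(\Omega)\supset K_B$.

Now $h(O)$ is a neighborhood of $D\cup K_B$. So some move $\psi$ carries $Z\cap\{s\le c_2\}$ into $h(O)$. Applying Lemma \ref{smooth} to $h^{-1}\psi$ proves the claim.

Assign a stratum $B$ to each slab, so that each stratum meeting $N$ occurs infinitely often. In the $i$-th slab, take a regular neighborhood $O$ of $Q_B$, with ray retraction $\nu:O\to Q_B$. Choose $O$ so thin that $\Phi_{i-1}\nu\Phi_{i-1}^{-1}$ moves points by less than $1/i$. By the claim and Lemma \ref{insert}, with $K=\emptyset$, we can arrange that $\tau_i(Z)\subset O$.

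Let $C\subset L^-_V(p)\cap B$ be compact. By (\ref{nested}), $C$ admits maps arbitrarily close to the inclusion into sets $\Phi_{i-1}(Q_B)$. For large $i$ their images miss $\partial B$, so they have dimension at most $m_0(B)-1$. By Alexandroff's theorem on $\epsilon$-maps and the countable sum theorem \cite{HW}, we get $\dim L^-_V(p)\cap B\le m_0(B)-1$. Equality follows from Proposition \ref{lower}.
\end{pf}

\subsection{Critical Points on Arbitrary Strata}

\begin{pf}[Proof of Theorem \ref{general}]
We follow the reduction in \cite[Proposition 4.3]{G2}. The field of Theorem \ref{main} is compatible with adapted control data. By (C3) and (C4), we may therefore assume that a neighborhood of $p$ is a product
$$\cU\times\{|y|<\eta\}\times\{|z|<\eta\},\qquad f=f_1-|y|^2+|z|^2.$$
Here $y\in\R^\lambda$, and $\cU$ is the set of Section 3.3 for a complex normal slice and a function $f_1$ on it. Let $V_1$ be the field of Theorem \ref{main} on $\cU$, with descending link $K_1$. Put $V=V_1-y\,\partial_y+z\,\partial_z$. Then
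$$M^-_V(p)=M^-_{V_1}(p)\times\{|y|<\eta\}.$$
Divide the second factor into cells by the signs of the coordinates, and use product cells. The descending link is then the simplicial join of $K_1$ with the boundary of a cross-polytope. This gives (i)--(iii) and the dimension formulas. The inequalities follow from Theorem \ref{defect}.

For optimality, let $\cF$ be a local system on the part of $B$ in this neighborhood. Compactly supported sheaf cohomology is invariant under proper homotopies. It is also continuous under decreasing intersections of closed sets. So Lemma \ref{shape} gives, as in Step 1 of Proposition \ref{lower},
\begin{equation}\label{cohom}
H^*_c(K\cap B;\cF)\cong H^*_c(N\cap B;\cF)
\end{equation}
for every small half-link $N$ and the descending link $K$ of every $\nabla f$-like field. For $B=A$, it follows that $K\cap A$ has the cohomology of $S^{\lambda-1}$, which suffices.

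Let $B\ne A$ and $k=m(B)-1\ge0$. For our $V$, we have $K\cap B\cong(K_1\cap B)\times\R^\lambda$. Applying (\ref{cohom}) in the slice, we obtain
$$H^{k+\lambda}_c(K\cap B;\cF)\cong H^k(\cL_B,T_B;\cF).$$
By (\ref{cohom}), this holds for every $\nabla f$-like field. So it is enough to find an $\cF$ for which the right side is nonzero.

If $k\le1$, constant integer coefficients will do, as one sees by collapsing a maximal forest in a model. If $k\ge4$, Lemma \ref{wall}(i) gives a suitable local system on $\cL_B$. We must extend it to $\cU\cap B$. Cover $\cU\setminus\{p\}$ by the two cones $\{s<\pm3f_1\}$ and the set $\{s>2|f_1|\}$, and intersect with $B$. The flow of $F$ shows that each overlap includes into the third set by a homotopy equivalence. By Lemma \ref{morse}(ii), each overlap includes into its cone by an equivalence of fundamental groupoids. By van Kampen's theorem, so does $\cL_B$ into $\cU\cap B$. Hence the local system extends.
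\end{pf}

\begin{pf}[Proof of Theorem \ref{homotopy}]
The link $K=L^-_V(p)$ is a finite simplicial complex whose open simplices lie in strata. So every closed union of strata $J$ meets it in a subcomplex. The half-link $N=E^-_f(p)$ also has a triangulation compatible with the strata \cite{Go}. In Lemma \ref{shape}, the map $g|_K$ is stratified homotopic to the natural inclusion.

Fix $J$. The set $K\cap J$ and the part of the level set in $J$ are ANRs. So, for small $O$, there is a retraction $\nu:O\cap J\to K\cap J$ which is homotopic to the inclusion within $H_1\cap J$. Then
$$g\nu j\simeq gj\simeq\mathrm{id}_{N\cap J},\qquad\nu jg|_{K\cap J}\simeq\mathrm{id}_{K\cap J}.$$
Thus $K\cap J\to N\cap J$ is a homotopy equivalence for every $J$. The sets $J$ are closed under intersection, and have finitely many distinct traces near $p$. Whitehead's theorem for CW $n$-ads \cite{M1} now shows that $K\to N$ is a filtered homotopy equivalence.
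\end{pf}

\end{document}
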